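# Weak Supervision with Quantum Interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weakly supervised learning extracts signal and background from unlabeled collider samples. Its existing guarantees assume that each sample is a mixture, an approximation that discards quantum interference. This article removes the approximation. Consider $k$ interfering processes with $r<k$ unobserved final states, together with $c$ non-interfering backgrounds. If the amplitudes obey no accidental polynomial relation, then $2kr-r^2+c+1$ generic samples of unknown composition determine the amplitudes' Gram matrix at almost every event, up to one change of basis and complex conjugation. The usual anchor regions then fix every interfering process's distribution, and hence the optimal classifiers. The count is sharp, and knowing the compositions would not lower it. A fully coherent signal and background need four samples. We also bound the reconstruction error of an imperfectly trained network, and give a criterion for recovery when the detector removes the rank constraint.

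## 1. Introduction

A collider records events, and we would like to know which processes produced them. Quantum mechanics complicates the question, because processes with the same final state add as amplitudes. In his review of machine learning in particle physics, Schwartz (2021) starts from the exact density $|\mathcal M_S+\mathcal M_B|^2$. He then drops the cross term to obtain the mixture model

$$p=\alpha_SP_S+\alpha_BP_B, \tag{1}$$

and describes how networks can be trained directly on such mixtures. The review states no theorem. What we improve is this step from the exact density to training on data.

The theory built on Eq. (1) is well developed. The optimal classifier between two different mixtures is also optimal between signal and background (Metodiev et al., 2017). If each process has an *anchor region*, where it alone contributes, the distributions themselves can be recovered (Metodiev & Thaler, 2018; Katz-Samuels et al., 2019). Most recently, de la Fuente and Thaler (2026) and Bonnet-Guerrini et al. (2026) showed how to recover $k$ processes from $k$ mixtures as the vertices of a simplex of classifier outputs.

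These arguments break down under interference. Put $z=\mathcal M_S/\mathcal M_B$. The likelihood ratio between the samples $|\mathcal M_B+\theta\mathcal M_S|^2$ and $|\mathcal M_B|^2$ is proportional to $|1+\theta z|^2$, whereas $P_S/P_B\propto|z|^2$. For small real $\theta$, the first ranks events by $\operatorname{Re}z$ and the second by $|z|$.

We therefore keep the cross terms. Let $x$ range over phase space, a countable union of Euclidean domains with Lebesgue measure. Let $\mathcal M_{ah}(x)$ be the amplitude of process $a\le k$ for the unobserved state $h\le r$, such as a helicity. The *Gram matrix* $G=\mathcal M\mathcal M^\dagger$ has rank at most $r$. We observe $m$ samples with densities

$$p_i(x)=\operatorname{tr}\big(\rho_iG(x)\big)+\beta_i\cdot b(x),\qquad i=1,\dots,m. \tag{2}$$

The matrix $\rho_i\succeq0$ holds the couplings or polarization of sample $i$. The vector $b(x)\in\mathbb R^c_{\ge0}$ lists the non-interfering backgrounds, with weights $\beta_i\in\mathbb R^c_{\geq0}$. Diagonal $\rho_i$ give back a mixture model. The integers $k,r,c$ are given, but $\rho_i,\beta_i,G,b$ are all unknown.

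Our targets are the distributions

$$P_a=G_{aa}\Big/\int G_{aa}\,dx,$$

whose ratios are the optimal classifiers. Equation (2) describes, for example, decays of differently prepared $D^0$–$\bar D^0$ superpositions (Giri et al., 2003), or of a particle produced with different polarizations. An unknown efficiency common to all samples is absorbed into $G$ and $b$.

The closest results come from outside particle physics. The case $k=2$, $r=1$, $c=0$ has the same algebra as Engen's (1978) calibration of a microwave reflectometer from a quadratic relation among four power readings. Quantum measurements have been inferred from their range of outcome probabilities (Dall'Arno et al., 2018; Zhang et al., 2019). Stark (2012) gives uniqueness criteria for jointly unknown states and measurements when both span the Hermitian matrices, which here would take $k^2$ samples. For a *known* measurement, $2k$ outcomes identify a generic pure state (Flammia et al., 2005). We show that $2k$ still suffice when the measurement is entirely unknown, and find the corresponding number for every $r<k$ and every $c$.

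## 2. Weakly supervised learning

Write $u=(G,b)$. Let $V=\mathrm{Herm}_k\oplus\mathbb R^c$, with complexification $V_{\mathbb C}=\mathbb C^{k\times k}\oplus\mathbb C^c$. Define

$$X=\{(H,b)\in V_{\mathbb C}:\operatorname{rank}H\le r\},\qquad K=\{(H,b)\in X\cap V:H\succeq0,\ b\ge0\},$$

$$D=\dim X=2kr-r^2+c .$$

We write $\|\cdot\|$ for the trace norm plus the $\ell^1$ norm on $V_{\mathbb C}$, and for the induced operator norms. We write $|\cdot|$ for the $\ell^1$ norm on $\mathbb C^m$.

Equation (2) reads $p=\pi u$ for a linear map $\pi:V\to\mathbb R^m$, which we call the *preparation*. A *model* is a preparation together with an integrable $K$-valued function $u$. The $p_i$ need not be normalized, since rescaling samples affects none of our conclusions.

To define generic samples, fix any $s\ge1$ and write $\rho_i=\Gamma_i\Gamma_i^\dagger$ with $\Gamma_i\in\mathbb C^{k\times s}$. "Almost every preparation" refers to Lebesgue measure on the $(\Gamma_i,\beta_i)$. Pure superpositions are the case $s=1$.

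We call $u$ *rich* if every homogeneous polynomial that vanishes at $u(x)$ for almost all $x$ vanishes on $X$. For $k=2$, $r=1$, $c=0$, it is enough that the essential range of $\mathcal M_S/\mathcal M_B$ contain a disk, however small.

Richness does not require a large phase space. On an interval, take $\mathcal M_{ah}=e^{\lambda_{ah}x}$ and $b_l=e^{\nu_lx}$, with the numbers $\lambda_{ah},\bar\lambda_{ah},\nu_l$ linearly independent over $\mathbb Q$. Distinct monomials in $\mathcal M,\overline{\mathcal M},b$ are then distinct exponentials, so $u$ is rich.

The samples cannot reveal the basis in which amplitudes are written. A *gauge transformation* is a map

$$T(H,b)=\big(AH^\sharp A^\dagger,\ LH+Nb\big).$$

Here $A\in GL_k(\mathbb C)$ and $N\in GL_c(\mathbb R)$, the map $L:\mathrm{Herm}_k\to\mathbb R^c$ is linear, and $\sharp$ is either the identity or transposition. These maps form a group, and they are the only ambiguity.

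**Theorem 1.** *Let $1\le r<k$, let $u$ be rich, and let $m\ge D+1$. For almost every preparation $\pi$, the following holds. If any model $(\pi',u')$ has $\pi'u'=\pi u$ almost everywhere, then there is a gauge transformation $T$ with $\pi'=\pi T$ and $u=Tu'$ almost everywhere.*

The competing model need not be generic or rich. The idea of the proof is that the data lie on the variety $\pi(X)$, and $X$ can be rebuilt from this image as its normalization. Reducing uniqueness to the linear symmetries of a variety is a strategy from rigidity theory (Gortler et al., 2019). The dimension counts are of the kind used in phase retrieval (Conca et al., 2015; Huang et al., 2021).

We use four standard facts.

* **(F1)** The complex $k\times k$ matrices of rank at most $j$ form an irreducible normal variety of dimension $2kj-j^2$. For $0<j<k$, its singular points are the matrices of smaller rank, and its tangent space at a matrix $H$ of rank $j$ is $\{AH+HB\}$ (Bruns & Vetter, 1988; Harris, 1992). So $X$ is normal, and its singular set has codimension at least three.
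* **(F2)** On a normal affine variety, a rational function is a polynomial if it is integral over the coordinate ring, or if it is regular outside a closed set of codimension at least two (Eisenbud, 1995).
* **(F3)** A linear map whose kernel meets an irreducible complex algebraic cone only at $0$ is finite on that cone. Its image is closed and has the same dimension. It is an immersion on a dense open set, and the number of points in a general fiber is the degree of the extension of function fields (Harris, 1992).
* **(F4)** An invertible linear map of $\mathbb C^{k\times k}$ that preserves rank one has the form $H\mapsto AH^\sharp B$ (Marcus & Moyls, 1959).

**Lemma 1.** *If $Z\subset V_{\mathbb C}$ is an algebraic cone of dimension at most $m$, then $Z\cap\ker\pi=\{0\}$ for almost every preparation.*

*Proof.* Rank-one positive matrices span $\mathbb C^{k\times k}$. So for $v\ne0$, the number $\pi_i(v)$ is a nonzero polynomial in the real parameters of sample $i$, and it is almost never zero. Apply this to one nonzero point on each positive-dimensional component of $Z\cap\{\pi_1=\dots=\pi_{i-1}=0\}$. Almost every $\pi_i$ lowers the dimension, until only the origin remains. Fubini's theorem finishes the proof. ∎

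Let $U$ be the set of smooth points $v\in X$ at which $\pi$ is injective on the tangent space $\operatorname{Tan}_vX$. Define the conditioning of an event by

$$w(x)=\inf_{v\in X,\ v\ne u(x)}\frac{|\pi(v-u(x))|}{\|v-u(x)\|}. \tag{3}$$

**Lemma 2.** *Fix $u$ and let $m\ge D+1$. Almost every preparation is* regular*, meaning that:*

* *(a) $X\cap\ker\pi=\{0\}$;*
* *(b) $w>0$ almost everywhere;*
* *(c) $X\setminus U$ has codimension at least two in $X$.*

*Proof.* Lemma 1 gives (a).

For fixed $x$, the Zariski closure of $X+\mathbb Cu(x)$ is a cone of dimension at most $D+1$. By Lemma 1 and compactness of its unit sphere, $w(x)>0$ for almost every $\pi$. Fubini's theorem gives (b).

For (c), let $\pi^0$ consist of the first $D$ samples. For almost every choice it is finite on $X$. The smooth points where it is not an immersion then form a proper closed subset of the smooth locus. Let $Z_1,\dots,Z_q$ be the components of dimension $D-1$ of this subset's closure.

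By (F3), $\pi^0$ is injective on $\operatorname{Tan}_{z_j}Z_j$ at a general point $z_j\in Z_j$. This space is a hyperplane in $\operatorname{Tan}_{z_j}X$, so the kernel of $\pi^0$ on $\operatorname{Tan}_{z_j}X$ is a line. Almost every $\pi_{D+1}$ is nonzero on all $q$ lines. Then every $z_j$ lies in $U$, which proves (c). ∎

**Lemma 3.** *If a real invertible linear map $T$ satisfies $TX=X$, then $T$ or $-T$ is a gauge transformation.*

*Proof.* The vectors $v$ with $v+X\subset X$ are exactly those in $\{0\}\oplus\mathbb C^c$. Indeed, a nonzero matrix of rank at most $r$ can be raised to rank $r+1$ by adding a matrix of rank at most $r$. So $T$ preserves this subspace. It therefore induces an invertible map on matrices that preserves the variety of rank at most $r$.

Passing repeatedly to singular sets shows that the induced map preserves rank one. By (F4) it is $H\mapsto AH^\sharp B$. Since $T$ is real, $Azz^\dagger B$ is Hermitian for every vector $z$. So every $z\neq0$ is an eigenvector of $A^{-1}B^\dagger$ with real eigenvalue. Hence $B=\lambda A^\dagger$ for a real $\lambda\neq 0$, and we absorb $|\lambda|$ into $A$. ∎

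**Proposition 1.** *Let $u$ be rich and $\pi$ regular. If $\pi':V\to\mathbb R^m$ is linear and $\pi u(x)\in\pi'(K)$ almost everywhere, then $\pi'=\pi T$ for a gauge transformation $T$.*

*Proof.* By (a), $\pi$ is a finite map from $X$ onto an irreducible cone $Y$ of dimension $D$. The points of $X$ that share their image with no other point form a cone. By (b) this cone contains almost every $u(x)$, so by richness it is Zariski dense. By (F3), $\pi:X\to Y$ is birational.

Let $Y'$ be the Zariski closure of $\pi'(X)$, an irreducible cone of dimension at most $D$. If a homogeneous polynomial $f$ vanishes on $Y'$, then $f\circ\pi$ vanishes at almost every $u(x)$, and hence on $X$. Thus $Y\subset Y'$, and comparing dimensions gives $Y'=Y$.

Each linear coordinate on $X$ can be regarded, through $\pi$, as a rational function on $Y$ that is integral over $\mathbb C[Y]$. Pull it back along the dominant map $\pi':X\to Y$. The result is a rational function on $X$ that is integral over $\mathbb C[X]$, and so is a polynomial by (F2). These polynomials define a map $T:X\to X$ with $\pi T=\pi'$.

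For general $v$, the point $Tv$ is the only preimage of $\pi'v$ in $X$. Hence $T$ commutes with scalar multiplication and with the conjugation $(H,b)\mapsto(H^\dagger,\bar b)$. A polynomial map on a cone that is homogeneous of degree one is the restriction of a linear map. Since $X$ spans $V_{\mathbb C}$, this linear map is unique and real, and $\pi T=\pi'$ holds on all of $V$.

Because $\pi T(X)$ is dense in $Y$, the set $T(X)$ is dense in $X$. So $T$ is surjective, hence invertible, and $TX=X$. Lemma 3 now applies.

To fix the sign, choose $x$ with $w(x)>0$ and $G(x)\ne0$, and $v\in K$ with $\pi'v=\pi u(x)$. Then $Tv=u(x)$. The matrix parts of $v$ and $Tv$ are both positive semidefinite and nonzero, so the sign is $+$. ∎

*Proof of Theorem 1.* Lemma 2 and Proposition 1 give $\pi'=\pi T$. Then $\pi(Tu')=\pi u$ with $Tu'\in X$, and (b) gives $Tu'=u$. ∎

The basis is fixed by anchor regions, as in the mixture model. Let $e_a$ be the standard basis vectors and $E_a=e_ae_a^\dagger$. An *anchor region* for process $a$ is a set $R_a$ of positive measure on which $G$ is a positive multiple of $E_a$. The non-interfering backgrounds may be present in $R_a$, and they need no anchors of their own.

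**Corollary 1.** *In Theorem 1, suppose that both models have anchor regions for all $k$ processes. Suppose also that one of the following holds:*

* *(i) the two models use the same regions;*
* *(ii) $G/\operatorname{tr}G$ takes no value other than $E_1,\dots,E_k$ on a set of positive measure.*

*Then $P'_a=P_a$ for all $a$, after relabeling in case (ii). The functions $G_{ab}/\sqrt{G_{aa}G_{bb}}$ also agree, up to constant phases of the processes and one overall conjugation.*

*Proof.* We have $G=AG'^\sharp A^\dagger$. On the competitor's region $R'_a$, this is a positive multiple of $(Ae_a)(Ae_a)^\dagger$. Either hypothesis makes $Ae_a$ a multiple of a basis vector. So $A$ is diagonal after relabeling, and $G_{ab}=A_{aa}\bar A_{bb}(G'^\sharp)_{ab}$. ∎

In case (ii), the anchor regions need not be known in advance.

For one signal and one background with $r=1$, the answer has a closed form. Here $m=4+c$, and almost every $\pi$ is invertible. A perfect classifier trained on sample labels outputs $\eta=p/|p|$. By richness, the only quadratic relation among the entries of $u$ is $\det G=0$. So, up to scale, there is exactly one nonzero symmetric matrix $Q$ with $\eta^TQ\eta=0$ almost everywhere, and finding it is a linear problem.

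The bilinear form of the determinant pairs $H$ with $E_2$ to give $H_{11}/2$, and with $E_1$ to give $H_{22}/2$. Let $n_a=\int_{R_a}p\,dx$ list the fraction of each sample that falls in $R_a$. Then

$$P_1(x)\propto n_2^TQ\,p(x),\qquad \frac{P_1(x)}{P_2(x)}\propto\frac{n_2^TQ\,\eta(x)}{n_1^TQ\,\eta(x)}. \tag{4}$$

This holds for interference of any strength.

One fewer sample is not enough, even if the preparation and the anchor regions are both known.

**Theorem 2.** *Let $m\le D$, and let $u$ be rich with anchor regions. If $c=0$, then for almost every $\pi$ there is a rich $u'$ with the same anchor regions such that $\pi u'=\pi u$ and $P'_1\ne P_1$. If $c>0$ and the essential range of $u$ is $K$, the same holds for a nonempty open set of preparations.*

*Proof.* By adding samples, we may assume $m=D$.

First let $c=0$. For almost every $\pi$ we have $X\cap\ker\pi=\{0\}$. Then $\|v\|\le C|\pi v|$ on $X$, and $\pi$ maps $X$ finitely onto $\mathbb C^D$. Choose a nonzero homogeneous polynomial $f$ that vanishes on the lower-dimensional cone $\pi(X\setminus U)$.

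Every $y\in\mathbb R^D$ with $f(y)\ne0$ has an even number of preimages in $K$. To see this, let $Z$ be the image of the matrices in $K$ of rank below $r$. It is closed and semialgebraic, of dimension at most $D-3$, so its complement is connected. The map

$$\pi:K\setminus\pi^{-1}(Z)\longrightarrow\mathbb R^D\setminus Z$$

is a proper smooth map between $D$-manifolds without boundary. The parity of the number of preimages is therefore the same at all regular values. A point with a negative coordinate has no preimage, and $y$ is a regular value. This proves the claim.

The polynomial $H_{12}f(\pi H)$ does not vanish identically on $X$. By richness it is nonzero at $G(x)$ on a set $\Omega_1$ of positive measure, which avoids the anchor regions. For $x\in\Omega_1$, parity supplies $H(x)\in K$ with $H(x)\ne G(x)$ and $\pi H(x)=\pi G(x)$. Taking the lexicographically first such point makes the choice measurable.

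For fixed $x$, the set $\{H\in X:H_{11}=G_{11}(x)\}$ has dimension at most $D-1$. The differences $H-G(x)$ thus lie in a cone of dimension at most $D$. By Lemma 1 and Fubini's theorem, for almost every $\pi$ we have $H_{11}(x)\ne G_{11}(x)$ almost everywhere on $\Omega_1$.

Next choose a set $\Omega_0$, of measure smaller than that of $\Omega_1$, on which $u$ retains its whole essential range. To build it, take a countable base of balls in $V$, and keep a sufficiently small part, of positive measure, of each preimage that has positive measure.

Set $G'=H$ on $\Omega_1\setminus\Omega_0$ and $G'=G$ elsewhere. Then $G'$ is integrable and rich, and it gives the same samples. The functions $G'_{11}$ and $G_{11}$ agree and are positive on $R_1$, but differ on $\Omega_1\setminus\Omega_0$. So they are not proportional.

Now let $c>0$. The first case supplies a preparation $\pi^0$ with $D-c$ samples, and positive semidefinite matrices $H,H'$ of rank $r$ with the same image. They satisfy $H_{12}\ne0$ and $H_{11}\ne H'_{11}$, and $\pi^0$ is a local diffeomorphism at both.

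The preparation $\pi^0\oplus\mathrm{id}$, restricted to $K$, is then a local diffeomorphism at $(H,\mathbf 1)$ and $(H',\mathbf 1)$. By the implicit function theorem, for every nearby preparation, each point of $K$ near the first has the same image as a point near the second. Repeat the replacement above on the events for which $u(x)$ is near $(H,\mathbf 1)$. ∎

## 3. Imperfect networks

A trained network reproduces the samples only approximately. To be useful, the reconstruction has to survive this.

The simplex methods constrain the last layer of the classifier to be a mixture (de la Fuente & Thaler, 2026; Bonnet-Guerrini et al., 2026). The analogous choice here is the Born rule. Call a preparation *normalized* if $\sum_i\rho'_i=I$ and $\sum_i\beta'_i=\mathbf 1$. Then $|\pi'v|=\|v\|$ on $K$.

Let a network output a matrix $W(x)\in\mathbb C^{k\times r}$ and a vector $b'(x)\ge0$, scaled so that $\sigma=(WW^\dagger,b')$ has norm one. It predicts the sample label with probabilities

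$$\eta'(x)=\pi'\sigma(x), \tag{5}$$

where $\pi'$ is a trainable normalized preparation. By (a), a regular model can be normalized by changing basis and rescaling $b$. So the ideal classifier has this form.

**Theorem 3.** *Let $m\ge D+1$, let $u$ be rich, and let $\pi$ be regular. There is a constant $C$, depending only on $(\pi,u)$, with the following property. For every model $(\pi',u')$ with $\pi'$ normalized and $\varepsilon=\int|\pi'u'-p|\,dx$, some gauge transformation $T$ satisfies $\|T\|,\|T^{-1}\|\le C$ and*

$$\int\|Tu'-u\|\,dx\le C\,\omega(\varepsilon),\qquad \omega(\varepsilon)=\inf_{0<\delta\le1}\Big(\frac\varepsilon\delta+\int_{w<\delta}|p|\,dx\Big). \tag{6}$$

*Always $\omega(\varepsilon)\to0$ as $\varepsilon\to0$. If $m\ge2kj-j^2+c$ with $j=\min(2r,k)$, then $\omega(\varepsilon)=O(\varepsilon)$ for almost every preparation.*

For $r=k-1$, which includes one signal and one background, the linear bound holds already at the minimal number of samples. The proof needs a first-order version of Proposition 1. Let $\mathfrak g$ be the space of real linear maps $J$ with $Jv\in\operatorname{Tan}_vX$ at every smooth point $v\in X$.

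**Lemma 4.** *For $J\in\mathfrak g$, the map $e^J$ is a gauge transformation. Moreover, under the hypotheses of Theorem 3, let $\Delta:V\to\mathbb R^m$ be linear, with $\Delta u(x)\in\pi(\operatorname{Tan}_{u(x)}X)$ for almost every $x$ at which $G(x)$ has rank $r$. Then $\Delta=\pi J$ for some $J\in\mathfrak g$.*

*Proof.* Differentiation along the vector field $Jv$ preserves each homogeneous part of the ideal of $X$. So $e^{tJ}X=X$ for all real $t$. Lemma 3 applies, and the sign is $+$ by continuity from $t=0$.

For $v=(H,b)$, consider the vectors $(EH,0)$ and $(HE,0)$, with $E$ running over matrix units, together with a basis of $\{0\}\oplus\mathbb C^c$. If $H$ has rank $r$, they span $\operatorname{Tan}_vX$. If it has smaller rank, they span a space of dimension at most $D-3$.

Form a matrix whose columns are $\Delta v$ and the images of these vectors under $\pi$. Its minors of order $D+1$ are homogeneous polynomials in $v$. They vanish at almost every $u(x)$, and hence on $X$.

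So for each $v\in U$ there is a unique $\xi(v)\in\operatorname{Tan}_vX$ with $\pi\xi(v)=\Delta v$. Cramer's rule shows that $\xi$ is regular on $U$. By (c) and (F2), it extends to a polynomial map on $X$. Uniqueness shows that it commutes with scalars and with conjugation. It is therefore a real linear map $J$. By density of $U$, we have $J\in\mathfrak g$ and $\pi J=\Delta$. ∎

*Proof of Theorem 3.* We first show that there are $C$ and $\varepsilon_0\in(0,1]$ such that, whenever $\varepsilon\le\varepsilon_0$, some gauge transformation satisfies

$$\|T\|,\|T^{-1}\|\le C,\qquad\|\pi'T^{-1}-\pi\|\le C\varepsilon. \tag{7}$$

Otherwise there are models $(\pi_n,u_n)$ with $\varepsilon_n\le1/n$ for which (7) fails with $C=n$. Normalized preparations form a compact set. Along a subsequence, $\pi_n\to\pi_\infty$ and $p_n=\pi_nu_n\to p$ almost everywhere.

Since $\|u_n(x)\|=|p_n(x)|$, the sequence $u_n(x)$ is bounded for almost every $x$. Hence $p(x)\in\pi_\infty(K)$ almost everywhere. Proposition 1 gives $\pi_\infty=\pi T_\infty$.

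Choose a linear complement $\mathcal N$ of $\pi\mathfrak g$ in $\operatorname{Hom}(V,\mathbb R^m)$. The map $(J,\Delta)\mapsto(\pi+\Delta)e^J$ on $\mathfrak g\times\mathcal N$ has surjective derivative at the origin. For large $n$ we can therefore write

$$\pi_n=(\pi+\Delta_n)T_n,\qquad T_n=e^{J_n}T_\infty,\qquad J_n\to0,\quad \mathcal N\ni\Delta_n\to0 .$$

The $T_n$ and their inverses are bounded, so the failure of (7) implies $t_n:=\|\Delta_n\|>n\varepsilon_n$. Along a further subsequence, $\Delta_n/t_n$ tends to some $\Delta\in\mathcal N$ of norm one, and $(p_n-p)/t_n\to0$ almost everywhere.

Put $v_n=T_nu_n(x)\in X$. Then

$$\pi\,\frac{v_n-u(x)}{t_n}=\frac{p_n(x)-p(x)}{t_n}-\frac{\Delta_n}{t_n}v_n .$$

For almost every $x$, the right side is bounded and $w(x)>0$. So $(v_n-u(x))/t_n$ is bounded, and $v_n\to u(x)$. Any limit point $\xi$ of these quotients is tangent to $X$ at $u(x)$ and satisfies $\pi\xi=-\Delta u(x)$. Lemma 4 gives $\Delta\in\pi\mathfrak g$, a contradiction. This proves (7).

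Now let $\varepsilon\le\varepsilon_0$ and $p'=\pi'u'$. We have

$$\pi(Tu'-u)=(p'-p)-(\pi'T^{-1}-\pi)Tu'.$$

Since $\int\|u'\|=\int|p'|\le\int|p|+1$, Eqs. (3) and (7) give $\int w\|Tu'-u\|\le C'\varepsilon$. So the set $\{w\ge\delta\}$ contributes at most $C'\varepsilon/\delta$ to (6). On $\{w<\delta\}$, normalization and (a) give $\|Tu'-u\|\le C'(|p|+|p'-p|)$. Adding the two contributions proves (6).

If $\varepsilon>\varepsilon_0$, take $T=\mathrm{id}$. The left side of (6) is at most $\int\|u\|+\int|p|+\varepsilon$. This is at most a constant times $\varepsilon$, and $\varepsilon\le\omega(\varepsilon)$.

Finally, $\omega\to0$ by (b) and dominated convergence. Differences of points of $X$ have matrix rank at most $j$. For $m\ge2kj-j^2+c$, Lemma 1 applied to that cone bounds $w$ below by a positive constant, so $\omega(\varepsilon)=O(\varepsilon)$. ∎

The theorem converts a classification loss into an error on the physical distributions. Take the $p_i$ to be probability densities, pooled with equal weights. Let $\mathcal L$ be the population cross-entropy of (5) minus that of the ideal classifier.

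Put $\hat G=|p|\,WW^\dagger$. Given anchor regions, let column $a$ of the matrix $F$ be a unit leading eigenvector of $\int_{R_a}\hat G$. Let $\hat P_a$ be the $a$th diagonal entry of $F^{-1}\hat G(F^{-1})^\dagger$, normalized to integrate to one. This estimate is a reweighting of the pooled events by nonnegative weights that the network supplies.

**Corollary 2.** *Under the hypotheses of Theorem 3, for all sufficiently small $\mathcal L$,*

$$\int|\hat P_a-P_a|\,dx\le C\,\omega\big(m\sqrt{2\mathcal L}\big),$$

*where $C$ depends only on the true model and the anchor regions. When $\omega$ is linear, the error is $O(\sqrt{\mathcal L})$.*

*Proof.* Apply Theorem 3 to $u'=|p|\sigma$. Pinsker's and Jensen's inequalities give $\varepsilon\le m\sqrt{2\mathcal L}$. Hence $\hat G=AG^\sharp A^\dagger+O(\omega)$ in $L^1$, with $A$ and $A^{-1}$ bounded.

It follows that $\int_{R_a}\hat G=\lambda_a(Ae_a)(Ae_a)^\dagger+O(\omega)$, where $\lambda_a=\int_{R_a}G_{aa}>0$. The spectral gap is bounded below, so $F=A\Lambda+O(\omega)$ with $\Lambda$ diagonal and $\Lambda^{\pm1}$ bounded. Thus the $a$th diagonal entry of $F^{-1}\hat G(F^{-1})^\dagger$ is $|\Lambda_{aa}|^{-2}G_{aa}+O(\omega)$ in $L^1$. Normalizing gives the claim. ∎

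## 4. Detector effects

A detector averages $G$ over nearby events, which generally gives it full rank. A small change in the densities can be counted as part of $\varepsilon$ in Theorem 3. Under strong smearing, or when $r\ge k$, we must rely on positivity instead of rank.

Let $\mathcal V\subset\mathrm{Herm}_k$ be a given real subspace that contains the diagonal matrices. It records which interference terms may occur. Non-interfering backgrounds are now counted among the $k$ processes, and a model has $G\succeq0$ of any rank, with values in $\mathcal V$.

Call process $a$ *coherently irreducible* if $B=0$ is the only matrix in $\mathcal V$ with zero diagonal for which

$$G_{aa}(x)+\operatorname{tr}\big(BG(x)\big)\ge0\quad\text{almost everywhere}. \tag{8}$$

For diagonal $\mathcal V$, which is the mixture model, this holds automatically. For $\mathcal V=\mathrm{Herm}_2$ and $a=1$, it says that the essential range of $G_{12}/G_{11}$ lies in no half-plane.

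**Theorem 4.** *Suppose that the essential range of $G$ spans $\mathcal V$, that $\pi$ is injective on $\mathcal V$, and that every process has an anchor region. If process $a$ is coherently irreducible, then every model with the same samples and anchor regions has the same $P_a$.*

*Conversely, suppose in addition that all $\rho_i\succ0$ and that $G\succeq\kappa\operatorname{diag}G$ for some $\kappa>0$. If process $a$ is not coherently irreducible, then some such model has a different $P_a$.*

*Proof.* The essential range of $p$ spans $\pi\mathcal V$. So a competing $\pi'$ is also injective on $\mathcal V$, with the same image. Hence $G'=TG$ for an invertible linear map $T$ of $\mathcal V$.

The anchor regions give $TE_b=\lambda_bE_b$ with $\lambda_b>0$. Therefore $G'_{aa}=\lambda_a(G_{aa}+\operatorname{tr}BG)$ for some $B\in\mathcal V$ with zero diagonal. Since $G'_{aa}\ge0$, irreducibility gives $B=0$.

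For the converse, let $B\ne0$ satisfy (8), and set

$$G'=G+t\operatorname{tr}(BG)E_a,\qquad\rho'_i=\rho_i-t(\rho_i)_{aa}B .$$

Because $B_{aa}=0$, we have $\operatorname{tr}(\rho'_iG')=\operatorname{tr}(\rho_iG)$. For small $t\in(0,\kappa]$, we have $\rho'_i\succeq0$ and $G'\succeq G-tG_{aa}E_a\succeq0$.

On the anchor regions $G'=G$. However, $\operatorname{tr}(BG)$ is not almost everywhere zero, because the essential range of $G$ spans $\mathcal V$. So $G'_{aa}$ is not proportional to $G_{aa}$. ∎

## 5. Outlook

Interference deprives individual events of truth labels, but it does not prevent learning from unlabeled samples. For fully coherent processes it raises the number of samples needed from $k$ to $2k$, and those samples also reveal the relative phases.

The results bear on the question of interpretability raised by Schwartz (2021). By Theorem 3, any network of the form (5) that predicts sample labels nearly optimally must hold the physical Gram matrix in its last hidden layer, up to gauge, normalization and a small error.

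There are limits to what has been shown. As in all the weak supervision results cited here, the processes must be the same in every sample, and this has to be justified in each application. Theorems 1 and 3 assume richness and known $k,r,c$. The constant in Theorem 3 is not explicit, and may be large when the samples are nearly alike. We have not shown that gradient descent reaches a small loss, and we report no numerical study. Equation (4), which needs only an ordinary classifier and linear algebra, is the natural first test on data.
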